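\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\dist}{dist}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\begin{document}

\title{Output-Sensitive Medial Axes of Three-Dimensional Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the exact construction of the Euclidean medial axis of a nonconvex
polyhedron, and of the Voronoi diagram of lines, in three dimensions. Let $n$
be the size of the input and $k$ the size of the output, and let the
coordinates be $L$-bit integers. We first show that the Voronoi diagram of $n$
disjoint lines can be built in deterministic time $kL^{O(1)}$. For
$L=O(\log n)$ this is optimal up to a polylogarithmic factor, for every output
size. Next, we show that the medial axis of an arbitrary triangulated
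polyhedron can be built at the same cost per feature, after a preprocessing
step that takes $n^{8/5+\delta}L^{O(1)}$ expected time for any $\delta>0$. The
total time is near-linear in $n+k$ when the polyhedron has few downward spikes
or its boundary has low density. Both results come from a three-dimensional
version of Fortune's sweep. We prove that its nonlocal events are collisions in
fixed planar charts, and we detect them in amortized time $L^{O(1)}$ each.
\end{abstract}

\section{Introduction}

The medial axis of a solid consists of its points that have more than one
nearest point on the boundary. Since its introduction by Blum~\cite{Blum} it
has become the standard skeleton of a shape, with uses in meshing, offsetting,
motion planning, and shape matching. For a polygon it has linear size and is
easy to compute in near-linear time. For a polyhedron it is a complex of quadric
patches whose size is linear for some inputs and at least quadratic for others.
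One would therefore like an algorithm whose running time follows the size of the
answer.

The difficulty of the three-dimensional medial axis was one of the reasons that
led Barequet, Eppstein, Goodrich, and Vaxman~\cite{BEGV} to study the straight
skeleton as a substitute. They built the straight skeleton of an orthogonal
polyhedron in polylogarithmic time per feature, and that of a general polyhedron
in linear time per event. We show here that, for inputs of bounded precision,
polylogarithmic time per feature is attainable for the Euclidean medial axis
itself, with no restriction on the orientations of the faces.

\subsection{Related Prior Work}

Sharir~\cite{Sharir} bounded the complexity of the medial axis, and of the
Voronoi diagram of lines, by $O(n^{3+\delta})$. Both can be constructed within
this expected time~\cite{AAS,AES}, but the bound does not improve when the
output is small. Sampling and divide-and-conquer face the obstacle that a subset
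of the sites may have a much larger diagram than the whole set. Hemmer
{\it et al.}~\cite{HSH} implemented an exact construction for lines. The
tracing algorithms of Sherbrooke {\it et al.}~\cite{SPB} and Culver
{\it et al.}~\cite{CKM} follow the curved edges of the medial axis, and search
the input for the feature that ends each edge. Range searching can speed up
such a search, but the known bounds leave a polynomial cost per edge.

Papadopoulou {\it et al.}~\cite{PSW} recently gave a sweep for the
\emph{farthest} Voronoi diagram of lines. Their classification of its events is
analogous to our Lemma~\ref{lem:events}. Their time per feature grows with the
size of the largest face of the front, because of the search for events that
split a face, and they leave the removal of this factor open. The same kind of
event is the main obstacle for the nearest-site diagram.

More is known for point sites, whose diagram is a projected convex polytope.
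Seidel's shelling algorithm~\cite{Seidel} spends logarithmic time per face after
quadratic preprocessing. Chan {\it et al.}~\cite{CSY} achieve
$O((n+k)\log^2 k)$ time in three dimensions. Miller and Sheehy~\cite{MS} achieve
$O(k\log n\log\Delta)$ time in any fixed dimension for points of spread
$\Delta$. We know of no comparable result for lines, segments, or triangles.

We borrow two ideas. The sweep order is that of Fortune~\cite{Fortune}. Our way
of scheduling predictions adapts the tentative tracks of Vigneron and
Yan~\cite{VY}, who halve conflicting tracks in order to compute motorcycle graphs
and planar straight skeletons.

\subsection{Our Results}

Input coordinates are integers of at most $L$ bits, so $\log n=O(L)$. We write
$\Ot(m)$ for $mL^{O(1)}$. The output size $k$ is the number of sets of at most
four input features whose closed Voronoi cells have a common point. If no point
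lies in more than a constant number of cells, as in general position, then $k$
is at most a constant times the number of vertices, edges, and faces of the
output. Degenerate inputs are allowed, but for them $k$ can be larger than that
number.

\begin{itemize}
\item We construct the Voronoi diagram of $n$ disjoint lines in deterministic
time $\Ot(k)$ (Theorem~\ref{thm:lines}).

\item We construct the medial axis of a triangulated polyhedron of any genus in
expected time $\Ot(k+n^{1+\delta}+(nh)^{4/5+\delta})$, or in deterministic time
$\Ot(k+n+nh)$. Here $h\le n$ counts the vertices that are the highest point of a
ball inside the polyhedron (Theorem~\ref{thm:poly}). The same holds for the
Voronoi diagram of disjoint points, segments, and triangles in a box.

\item If the boundary has density $\lambda$, we construct the medial axis in
expected time $\Ot(k+\lambda n)$ (Theorem~\ref{thm:density}).
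\end{itemize}

The terms involving $h$ pay for one preprocessing step, and we do not know how
to remove them for all polyhedra. The randomized bound of
Theorem~\ref{thm:poly} uses a range-searching structure for the real RAM. All
other bounds count bit operations. We have not tried to optimize the power
of~$L$.

Section~\ref{sec:weighted} describes the sweep. It shows that every event
outside a short list is either predictable from four sites or revealed by the
overlap of two planar regions. Section~\ref{sec:planar} gives a data structure
for finding overlaps, and Section~\ref{sec:alg} combines the two. The last two
sections treat lines and polyhedra.

\section{Weighted Simplices}
\label{sec:weighted}

We thicken every feature of the input by a tiny amount. This removes all
degeneracies, including those caused by features that touch.

\subsection{Definition}

A \emph{site} $a$ is a point, closed segment, or closed triangle, with a weight
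$w_a>0$. Sites may intersect. Put $f_a(x)=\dist(x,a)-w_a$ and $F=\min_a f_a$.
The \emph{body} of $a$ is the set $\{f_a\le0\}$. The \emph{winners} at $x$ are
the sites with $f_a(x)=F(x)$. Let $\Omega$ be a bounded open set whose boundary
is covered by the sites, and put
\[
W=\{x\in\Omega: F(x)\ge0\}.
\]
Since $F<0$ on $\partial\Omega$, this is a compact union of components of
$\{F\ge0\}$. The \emph{diagram} is the subdivision of $W$ by sets of winners.
The diagram of a subset $B$ of the sites is defined in the same way, on all of
$\{\min_{a\in B}f_a\ge0\}$.

Away from $a$, the function $f_a$ is $C^1$ and its gradient $u_a$ is a unit
vector. Fix a unit vector $e$, thought of as pointing up, and put
\[
\varphi_a(x)=f_a(x)+e\cdot x,\qquad
\varphi(x)=F(x)+e\cdot x,\qquad
g_a=\nabla\varphi_a=u_a+e .
\]
We call $\varphi(x)$ the \emph{time} of $x$. It is the height of the top of the
largest empty ball centered at $x$. We will sweep the diagram in order of time.

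\paragraph{Precision.}
Call a semialgebraic set, function, or number \emph{simple} if it is defined by
a formula of constant size and degree with $O(L)$-bit integer coefficients. We
use three standard facts~\cite{BPR}.
\begin{description}
\item[(S1)] A set defined from $O(1)$ simple sets by a first-order formula of
constant size is simple. So are its connected components, and all of these can
be computed in time $\Ot(1)$.
\item[(S2)] Simple numbers have absolute value at most $2^{O(L)}$, and distinct
ones differ by at least $2^{-O(L)}$.
\item[(S3)] Take any number of simple sets in a space of fixed dimension, with
first coordinate $\eps$. There is an $\eps_0=2^{-O(L)}$ such that every statement
obtained from a Boolean combination of these sets, by quantifying the other
coordinates, has a constant truth value for $0<\eps\le\eps_0$.
\end{description}
The last fact holds because each polynomial of a cylindrical algebraic
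decomposition is derived from only $O(1)$ of the given polynomials. The
constants hidden in the word ``simple'' will be enlarged a fixed number of
times, as we choose $e$, the weights, and two grids.

\subsection{General Position}

Suppose that the functions $f_a$, for $a$ in a set $A$ of at least two sites,
have a common value $\rho\ge0$ at $x$. Let $U(x,A)$ be the family of the vectors
$u_a(x)$, $a\in A$, with the zero vector appended if $\rho=0$. We say that $x$
is \emph{$A$-critical} if $-e$ lies in the affine hull of $U(x,A)$. The time of
such a critical point is $\rho+e\cdot x$. We require the following.
\begin{description}
\item[(G1)] Every family $U(x,A)$ is affinely independent. In particular,
$|A|\le4$.
\item[(G2)] For each $A$ there are finitely many $A$-critical points, and at
these points $f_c\ne\rho$ for every site $c\notin A$.
\item[(G3)] If two critical points have the same time, their difference is a
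multiple of $e$.
\item[(G4)] No edge of a site is orthogonal to $e$.
\end{description}

\begin{lemma}
\label{lem:generic}
One can write down a rational unit vector $e$ with $O(L)$ bits, and weights
$w_a=\eps^{\dim a+1}(1+o(1))$ that are simple polynomials in $\eps$, such that
(G1)--(G4) hold for $0<\eps\le\eps_0=2^{-O(L)}$. The vector $e$ can be taken
within $2^{-CL}$ of a prescribed direction, for any constant~$C$.
\end{lemma}

\begin{proof}
We first show that the conditions hold generically. Apply Sard's theorem for
$C^1$ semialgebraic maps to $x\mapsto(\dist(x,a))_{a\in A}$ and to the
differences of these coordinates. It gives (G1) for generic weights. Fix such
weights.

Let $m$ be the number of vectors in $U(x,A)$. By (G1), the points $x$ with given
$A$ and $m$ form a manifold of dimension $4-m$. The affine hull of $U(x,A)$
meets the unit sphere in dimension at most $m-2$. Hence the pairs $(x,e)$ with
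$x$ critical form a set of dimension at most two, and its fiber over a generic
$e$ is finite. A tie with a further site lowers the dimension by one, and then
the generic fiber is empty. This gives (G2).

If (G3) failed on an open set of directions, then on a smaller open set we could
choose the two offending points $x(e)$ and $x'(e)$ smoothly. Let $t(e)$ be their
time. For each $u\in U(x,A)$ we have $dt=(u+e)\cdot dx+x\cdot de$. Taking the
affine combination that represents $-e$ gives $dt=x\cdot de$. Likewise
$dt=x'\cdot de$. So $x-x'$ is parallel to $e$, a contradiction. Condition (G4)
is clearly generic.

Each instance of a condition involves at most eight sites. By (S1), it can fail
only on the zero set of a nonzero simple polynomial in their weights and the two
stereographic coordinates of $e$. Let $D$ be a sufficiently large constant. Add
$(\eta,\eta^D)$ to the stereographic coordinates of the prescribed direction,
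rounded to $O(L)$ bits, where $\eta=2^{-O(L)}$ is small enough. By (S2), each
polynomial remains nonzero as a polynomial in the weights. Give the $i$th site
$a$ the weight $\eps^{\dim a+1}+\sum_{j=0}^7 i^j\xi_j$. Vandermonde matrices are
invertible, so each polynomial becomes a nonzero polynomial in
$\eps,\xi_0,\dots,\xi_7$, of degree less than $D$. It remains nonzero under the
substitution $\xi_j=\eps^{D^{j+1}}$, and then it has no root in $(0,\eps_0]$.
\end{proof}

The algorithm runs with $\eps=\eps_0$.

\subsection{Sheets and Forecasts}

An \emph{event} is a point of $W$ that is critical for its set of winners. By
(G1), this means that the vectors $g_a$ of its winners, together with $e$ if
$F=0$, are linearly dependent. Let $K$ be the number of distinct sets of winners
in $W$. By (G2) and (S1) there are $O(K)$ events.

Distinct events have distinct times. Otherwise, by (G3), they would be $x$ and
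$x-se$ with $s>0$ and $F(x-se)=F(x)+s$. As $f_a$ is $1$-Lipschitz, every winner
$a$ at $x$ would then have $u_a(x)=-e$, contrary to (G1).

An \emph{arc} at time $t$, with \emph{pair} $\{a,b\}$, is a component of the set
of points where $\varphi=t$, $F>0$, and the winners are exactly $a$ and $b$.
Consider a point with at least two winners that is not an event. There the
functions $\varphi_a$ of the winners, together with $e\cdot x$ if $F=0$, extend
to local $C^1$ coordinates. In these coordinates the arcs are lines or
half-lines that are translated as $t$ changes. Thus an arc whose closure is
compact and contains no event is either a closed curve or a curve with two
endpoints, and it moves by an isotopy. At each endpoint there is a third winner,
or else $F=0$.

A \emph{sheet} is a maximal family of arcs moving in this way. It is
\emph{alive} during an open interval of time. At its birth and at its death, the
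limit of its arcs contains an event. Near an event the diagram is that of at
most four sites, so only $O(1)$ sheets are born or die there. Hence there are
$O(K)$ sheets. By (G1), the closures of the sheets with pair $\{a,b\}$ cover
exactly the points of $W$ at which $a$ and $b$ both win. Our task is to list the
sheets.

The \emph{support} of a sheet $\alpha$ consists of its pair and the third
winners at its endpoints, so it has at most four sites. Let $B$ be any set of
sites containing the support. The arcs of $\alpha$ are also arcs of the diagram
of $B$, and we may follow them in that diagram. We stop when their limit
contains an event of that diagram or reaches the boundary of a fixed simple ball
that has $W$ in its interior. We call the result the \emph{continuation} of
$\alpha$ in $B$. It agrees with $\alpha$ as long as $\alpha$ is alive. The
\emph{forecast} of $\alpha$ is its continuation in its own support. It is a
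simple set, open in the bisector $\{f_a=f_b>0\}$, and it can be computed as soon
as $\alpha$ is born.

A site $c\notin\{a,b\}$ \emph{cuts} $\alpha$ at time $s$ if $f_c\le f_a$ at some
point of the forecast arc at time $s$ (endpoints excluded). In that case
$\alpha$ dies no later than $s$.

\subsection{Footprints}

Let $\pi_c$ map each point outside the body of $c$ to the nearest point of that
body. Its fibers are rays. Along such a ray $f_c$ grows at unit rate, so
$\varphi_c$ and $f_c-f_a$ are nondecreasing. At a zero of $f_c-f_a$ the
derivative is $1-u_a\cdot u_c$, which is positive by (G1). Thus $\pi_c$ is
injective on the bisector of $a$ and $c$. By invariance of domain it is an open
map from this bisector to the boundary of the body.

Project the boundary of each body radially, from a vertex of its site, onto the
six faces of a cube. Place all $6n$ closed squares disjointly in one plane. Let
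$\alpha$ be a sheet with pair $\{a,b\}$, and let $J$ be an open time interval on
which its forecast is defined. The \emph{footprint} of $\alpha$ over $J$ is the
image in this plane, under both $\pi_a$ and $\pi_b$, of the part of the forecast
with times in $J$. It is relatively open in the squares, and it is simple when
$J$ is.

The next lemma says that an overlap of footprints always exposes a wrong
forecast.

\begin{lemma}
\label{lem:conflict}
Suppose that the footprint of $\alpha$ over $J$ meets the footprint of $\beta$
over~$J'$.
\begin{enumerate}
\item If $J'$ lies entirely before $J$, then a site in the support of $\beta$
cuts $\alpha$ at a time in~$J$.
\item Suppose that $\alpha\ne\beta$, that $J\subseteq J'$, and that both sheets
are alive at the start of $J$. Then a site in the support of $\beta$ cuts
$\alpha$ at a time in $J$, or a site in the support of $\alpha$ cuts $\beta$ at
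a time in~$J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs of $\alpha$ and $\beta$ are $\{a,c\}$ and $\{b,c\}$, and their
forecasts contain points $x$ and $y$ on one fiber of $\pi_c$, with
$\varphi_c(x)\in J$ and $\varphi_c(y)\in J'$.

Suppose that $a\ne b$. If $x$ is at least as far along the ray as $y$, then
$f_b(x)\le f_c(x)$, so $b$ cuts $\alpha$ at time $\varphi_c(x)$. Otherwise $a$
cuts $\beta$ at time $\varphi_c(y)$. In case~1 we have
$\varphi_c(y)<\varphi_c(x)$. Then $x$ lies beyond $y$, which also forces
$a\ne b$, and we are done.

It remains to treat case~2 with $a=b$. Then $x=y$. The two forecast arcs lie on
the same moving curve. They are disjoint at the start $t$ of $J$, and they meet
at time $s=\varphi_c(x)$. Suppose that neither contains an endpoint of the other
at any time in $[t,s]$. Then at each such time they are disjoint or equal. The
set of times at which they meet is therefore both open and closed in $[t,s]$,
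which is impossible. So at some time one arc contains an endpoint of the other.
At that point $f_c>0$, so the endpoint has a third winner, and this site gives
the cut.
\end{proof}

\subsection{Events}

A \emph{seed} is an event that has $F=0$ or has only two winners. The vectors
$g_a$ lie on the sphere $|g|^2=2g\cdot e$, which passes through the origin. Two
distinct nonzero vectors on this sphere are linearly independent. Hence, at a
seed with $F>0$, one winner has $g_a=0$. Such a seed lies directly below its
nearest point on $a$. Seeds will be computed in advance. All other events
announce themselves, in the following sense.

\begin{lemma}
\label{lem:events}
Let $x$ be an event at time $t$ that is not a seed. Then either some sheet that
dies at $t$ has a forecast that ends at $t$, or two sheets that die at $t$ have
overlapping footprints over every short open interval containing~$t$.
\end{lemma}

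\begin{proof}
Suppose that $g=\sum c_ig_i$ with all $c_i>0$, where $g$ and the two or more
distinct vectors $g_i$ lie on the sphere above. By strict convexity,
\[
\sum c_i|g_i|^2=2g\cdot e=|g|^2<\Bigl(\sum c_i\Bigr)\sum c_i|g_i|^2 ,
\]
and therefore
\begin{equation}
\label{eq:sphere}
\sum c_i>1 .
\end{equation}

\emph{Four winners.} Write $\sum\lambda_ag_a=0$ with $\sum\lambda_a=1$. By (G2),
no $\lambda_a$ is zero. Four edges of the diagram leave $x$. The edge on which
$a$ does not win has a tangent $v$ with $g_b\cdot v=\mu$ for the other three
winners $b$, and $g_a\cdot v=\mu+1$. Then $\mu=-\lambda_a$, so time decreases
along this edge exactly when $\lambda_a>0$. If only one coefficient $\lambda_d$
were positive, then $g_d$ would be a positive combination of the other three
vectors, with coefficient sum $1-1/\lambda_d$. This
contradicts~\eqref{eq:sphere}. So time decreases along two edges. The face
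between them is a quadrant in $C^1$ coordinates. Just before time $t$, it
contains a short arc that joins the two edges and shrinks to $x$. The support of
that arc consists of all four winners, so its forecast ends at~$t$.

\emph{Three winners.} By (G2) the three vectors are nonzero. They are coplanar,
pairwise independent, and lie in the half-space $g\cdot e>0$. So we can name
them so that $g_c=\lambda g_a+\mu g_b$ with $\lambda,\mu>0$. Choose $v$ with
$g_a\cdot v=g_c\cdot v=-1$. By~\eqref{eq:sphere},
$g_b\cdot v=(\lambda-1)/\mu>-1$. Leaving $x$ in direction $v$ along the bisector
of $a$ and $c$, we therefore find points with exactly these two winners and with
times less than $t$. So some sheet with pair $\{a,c\}$ has $x$ in its limit and
dies at~$t$.

Suppose that its forecast does not end at $t$. Then $b$ is not in its support.
In the diagram of the support, $x$ has only two winners and $F>0$, so $x$ lies
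on the forecast arc and is not an endpoint. Thus the footprint contains
$\pi_c(x)$. The same argument applies to a sheet with pair $\{b,c\}$.
\end{proof}

\section{Planar Regions}
\label{sec:planar}

We now need to test curved regions for overlap with a stored family. For
arbitrary queries this is a range-searching problem, with polynomial known
cost. It becomes cheap if we may abandon a query that overlaps an earlier query.
Lemma~\ref{lem:conflict} will allow us to do so. In this section the numbers of
objects and operations are at most $2^{O(L)}$, and dyadic intervals have $O(L)$
possible lengths. For an integer $d>0$, let $\nu(d)$ be the exponent of the
largest power of two dividing~$d$.

\subsection{Counting Above a Curve}

\begin{lemma}
\label{lem:count}
Let $I$ be a closed dyadic interval. We are given $m$ simple continuous
functions $\beta$, each on a closed dyadic interval $I_\beta\subseteq I$, such
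that any two with the same domain are pointwise comparable. An operation either
deletes a function, or gives a simple continuous function $\gamma$ on $I$ and
asks how many remaining $\beta$ satisfy $\beta\ge\gamma$ on all of $I_\beta$. If
the query functions are pointwise comparable with one another, then $q$
operations can be performed online in time $\Ot(m+q)$.
\end{lemma}

\begin{proof}
Keep the past queries in sorted order, between two constant sentinels.
Consecutive functions $f\le g$ bound a \emph{gap}. Each $\beta$ belongs to the
unique gap for which $\beta\ge f$ holds and $\beta\ge g$ fails. A balanced tree
of the gaps, with their populations, answers a query once we have split the gap
into which $\gamma$ falls. The first gap has depth $0$. Splitting a gap of depth
$d$ creates two children of depth $d+1$.

Each $\beta$ stores a \emph{reference} $(f,g)$, which is its current gap or an
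ancestor of it. Put
\[
s^-=\min_{I_\beta}(\beta-f)\ge0,\qquad s^+=\max_{I_\beta}(g-\beta)>0 .
\]
Let $\delta^-$ and $\delta^+$ be these numbers rounded down to powers of two,
with $0$ left as it is. By (S2), each takes $O(L)$ values. Neither increases when
the reference is replaced by a descendant. Within a gap, we group the functions
into lists according to their reference, $\delta^-$, $\delta^+$, and the length
of their domain. Each list is a balanced tree, ordered by domain and then by
height.

To split a list by $\gamma$, consider the two conditions
\[
\text{(i)}\quad \gamma(x)-f(x)\le\delta^-,\qquad\qquad
\text{(ii)}\quad g(x)-\gamma(x)<\delta^+ .
\]
Their truth values change at $O(1)$ points $x$. Only $O(1)$ domains in the list
contain such a point, and the functions with one of these domains are divided by
binary search. The remaining functions form $O(1)$ runs, and on the domains of
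one run both truth values are constant. If (i) holds, the whole run satisfies
$\beta\ge\gamma$. If (ii) holds, every $\beta$ in the run is below $\gamma$ at
the point where $s^+$ is attained. We move such runs by splitting and
concatenating trees.

If both conditions fail, we test each function of the run individually and make
its new gap its reference. If $\beta\ge\gamma$, the new value of $s^-$ is less
than $s^--\delta^-\le\delta^-$. Otherwise the new value of $s^+$ is at most
$s^+-\delta^+<\delta^+$. Either way, one of $\delta^-,\delta^+$ decreases. So
each function is tested individually $O(L)$ times.

We limit the number of references by a binary counter, as in~\cite{BS}. When a
gap of depth $d$ is created, it becomes the reference of each of its functions
whose reference has depth greater than $d-2^{\nu(d)}$. By induction, every
reference used in this gap has a depth obtained from $d$ by clearing some of its
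lowest bits. So the gap has $O(L)$ references and $O(L^4)$ lists. Each change
under this rule increases $\nu$ of the depth of the reference. A function
therefore undergoes $O(L)$ such changes between individual tests.

A deletion removes the function from its list and updates the population of its
gap. In total, each function and each operation costs $\Ot(1)$.
\end{proof}

\subsection{Finding an Overlap}

\begin{lemma}
\label{lem:overlap}
We are given $m$ pairwise disjoint bounded simple open sets in the plane, called
blue. An operation deletes a blue set, or queries with a bounded simple open set
$R$. A query may be repeated. In total time $\Ot(m+q)$ for $q$ operations, we
can answer each query online in one of three ways:
\begin{enumerate}
\item by a remaining blue set that meets $R$;
\item by an earlier query, other than $R$ itself, that meets $R$;
\item by the correct statement that no remaining blue set meets $R$.
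\end{enumerate}
\end{lemma}

\begin{proof}
Up to a set of lower dimension, each set is a disjoint union of $O(1)$ simple
cells $\{x_1<x<x_2,\ l(x)<y<u(x)\}$ with $l<u$ continuous. If two cells meet,
then by (S2) the projection of their intersection contains an interval of length
$2^{-O(L)}$. So we lose no overlap by shrinking each range $(x_1,x_2)$ to a
closed interval with endpoints on a sufficiently fine grid of step $2^{-O(L)}$.
Cut this interval into $O(L)$ dyadic intervals. The open part of the cell over
such an interval is a \emph{piece}, and the interval is its \emph{base}.

Pieces that meet have nested bases. By connectedness, two pieces with nested
bases are disjoint exactly when one lies weakly above the other over the whole
smaller base.

For each base in use, keep the blue pieces with that base in vertical order. Do
the same for the query pieces stored so far. We process a piece $P$ of $R$, with
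base $I$, as follows. For each of the $O(L)$ larger bases containing $I$, a binary
search finds a blue piece with that base that meets $P$, if there is one. Unless
$P$ is already stored, another binary search compares it with the stored query
pieces of base $I$. If $P$ meets one of them, we give the second answer.
Otherwise we store~$P$.

The stored pieces of base $I$ are thus pairwise disjoint. Their upper boundaries
are pointwise comparable, and so are their lower boundaries. Consider the blue
pieces whose bases lie in $I$. Lemma~\ref{lem:count} and its mirror image count
those above $P$ and those below $P$. By subtraction we know how many meet $P$.
To find one, build a balanced binary tree on these blue pieces, keep the two
counting structures at every node, and descend along positive counts. Each blue
piece takes part in $O(L^2)$ structures.
\end{proof}

\begin{corollary}
\label{cor:filter}
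Given $m$ bounded simple open sets, in time $\Ot(m)$ we can remove pairs of
intersecting sets until the remaining sets are pairwise disjoint.
\end{corollary}

\begin{proof}
Treat two halves of the family recursively. Make the survivors of the first half
blue, and query with the survivors of the second. These are disjoint, so the
second answer never occurs. When a blue set is returned, remove it together with
the query.
\end{proof}

Footprints that meet also meet in the interior of a square, so both statements
apply to them.

\section{The Sweep}
\label{sec:alg}

\subsection{Discrete Time}

Call a time \emph{special} if it is the time of a critical point or the end of a
forecast. Special times are simple numbers. By (S2), we can cover them by
$2^\Lambda$ consecutive intervals of equal length, with $\Lambda=O(L)$, so that
each interval contains at most one special time and none of their endpoints is
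special. We call these intervals \emph{ticks}, and number them from $0$. A
\emph{period} of level $\ell$ is a block of $2^\ell$ ticks whose first index is
divisible by $2^\ell$. We put $\nu(0)=\Lambda$.

\begin{lemma}
\label{lem:recognize}
Let $\alpha$ be alive at the start of a tick. Suppose that its forecast ends in
this tick, or that a known site $c$ cuts it in this tick. Then the tick contains
an event, and the event and its winners can be found in time $\Ot(1)$.
\end{lemma}

\begin{proof}
Let $B$ be the support of $\alpha$, with $c$ added in the second case. The
continuation of $\alpha$ in $B$ ends in the tick, at a special time. The sheet
$\alpha$ dies no later, also at a special time, so the two times are equal. The
limit of the continuation is thus the limit of $\alpha$. It lies in $W$, so it
does not reach the enclosing sphere, and it must contain an event of the diagram
of $B$. The winners of that point within $B$ are winners among all the sites. By
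(G2) there are no others, so this point is the event.
\end{proof}

\subsection{The Algorithm}

A live sheet may hold a \emph{lease}. This is a period of level at least one
that contains the current tick and ends before the forecast of the sheet does.
We maintain the following invariant:
\begin{quote}
The footprints of the leaseholders, each over its own lease, are pairwise
disjoint.
\end{quote}
All leases for a period $J$ are granted together at its start. For their
footprints we build one structure $D(J,\ell)$ of Lemma~\ref{lem:overlap} for
each level $\ell$ below that of $J$. We also build a static planar
point-location structure~\cite{ST}. When a lease is revoked or its holder dies,
we delete the footprint from each $D(J,\ell)$ and mark it in the point-location
structure.

Let $X$ be the set of live sheets that have no lease. A priority queue of lease
ends and seed times lets us skip every tick in which $X$ is empty and there is no
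seed. At any other tick $i$ we perform three phases.

\paragraph{Granting Leases.}
For $\ell=\nu(i),\nu(i)-1,\dots,1$, all sheets now in $X$ apply for the period
$J$ of level $\ell$ that starts with tick~$i$.
\begin{enumerate}
\item Refuse every applicant whose forecast ends in $J$.
\item Apply Corollary~\ref{cor:filter} to the footprints over $J$ of the other
applicants. Refuse both sheets of each removed pair.
\item For each remaining applicant $\alpha$, query its footprint in $D(J',\ell)$
for each period $J'\supsetneq J$, stopping at the first overlap. If an earlier
query is returned, refuse $\alpha$. If a leaseholder $\beta$ is returned, refuse
$\alpha$ and revoke the lease of $\beta$. Then $\beta$ joins $X$ for the next
lower level.
\item Grant $J$ to the applicants that were not refused, and remove them
from~$X$.
\end{enumerate}
At this stage every older lease strictly contains $J$, so the invariant is
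preserved.

\paragraph{Detecting an Event.}
If the tick contains a seed, or the end of the forecast of a sheet in $X$, then
we know its event, by Lemma~\ref{lem:recognize} in the second case.

Otherwise, for each $\alpha\in X$, query its footprint over the tick in
$D(J',0)$ for each larger period $J'$ containing the tick. Suppose that a
footprint of a sheet $\beta$ is returned. Test whether a live one of
$\alpha,\beta$ is cut during the tick by a site in the support of the other. If
so, Lemma~\ref{lem:recognize} gives the event and the phase ends. If not, then by
Lemma~\ref{lem:conflict} the sheet $\beta$ is a leaseholder that is cut later in
its lease. Revoke this lease, add $\beta$ to $X$, and repeat the query. Sheets
added in this way need no queries, by the invariant.

Finally, apply Corollary~\ref{cor:filter} to the footprints of $X$ over the tick.
An intersecting pair gives the event, by Lemmas~\ref{lem:conflict}
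and~\ref{lem:recognize}.

If nothing has been found, then the tick contains no seed and no end of the
forecast of a live sheet, and all live sheets have disjoint footprints over it.
By Lemma~\ref{lem:events}, it contains no event. The same is true of the skipped
ticks.

\paragraph{Handling an Event.}
Let $x$ be the event, $t$ its time, and $A$ its set of winners. The sheets that
die are those whose limit at time $t$ contains $x$. We find those in $X$ by
inspection. A dying leaseholder has $x$ either on its forecast arc or at an
endpoint of it. In the first case its footprint contains $\pi_c(x)$ for some
$c\in A$, and point location finds it. For the second case we keep a dictionary
of the live sheets, indexed by the set of winners at each endpoint. Each index
has $O(1)$ entries, since it determines $O(1)$ points at a given time. We look up
the subsets of~$A$.

Let $B$ be the union of $A$ and the supports of the dying sheets. We claim that
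$B$ contains the support of every sheet born at $x$. As time decreases to $t$,
an endpoint of such a sheet tends to some point $y$. If $y=x$, the winners at
the endpoint lie in $A$. Otherwise $y$ is an endpoint of an arc $\gamma$ at time
$t$. The limit of the new sheet is connected and contains $x$, and the closures
of distinct arcs with the same pair can meet only at $x$. So
$x\in\overline\gamma$. Every compact subarc of $\overline\gamma\setminus\{x\}$
persists to slightly earlier times. Hence $\gamma$ lies in the limit of an older
sheet that has an endpoint tending to $y$. That sheet dies at $x$, which proves
the claim.

Near $x$, the diagram agrees with that of $B$. So the new sheets are exactly the
families of arcs of the diagram of $B$, just after time $t$, whose limits
contain $x$. We compute them and their forecasts in time $\Ot(1)$. We discard
the dying sheets and put the new ones into $X$ for the next tick.

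\begin{theorem}
\label{thm:sweep}
Given the sites and the seeds, all sheets of the diagram can be listed
deterministically in time $\Ot(n+K)$.
\end{theorem}

\begin{proof}
We have shown that the algorithm finds and handles every event. It remains to
bound its cost. Say that a sheet \emph{loses} a period when its application for
that period is refused or its lease for it is revoked. A sheet loses each period
at most once.

Losses occur singly or in pairs, and each time one of the sheets involved loses a
period that contains its own death. This is clear in Step~1, and we saw it for
revocations in the detection phase. For the pairs in Steps~2 and~3 it follows
from the second part of Lemma~\ref{lem:conflict}. If Step~3 returns an earlier
query, that query belongs to an earlier period of level $\ell$, because Step~2
made the queries for $J$ disjoint. Then the first part of
Lemma~\ref{lem:conflict} applies. The death of a sheet lies in only $\Lambda+1$
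periods, so there are $O(KL)$ losses.

Suppose that a sheet is in $X$ at the start of tick $i$, and then neither dies
nor suffers a loss. It is next in $X$ at tick $i+2^{\nu(i)}$, where $\nu$ is
larger. So a sheet is in $X$ at $O(L)$ ticks between consecutive losses. In all,
there are $O(KL^2)$ pairs of a sheet and a tick at which it is in $X$.

Each such pair, each revocation, and each event causes $\Ot(1)$ operations and
puts $\Ot(1)$ footprints into new structures. Lemma~\ref{lem:overlap} and
Corollary~\ref{cor:filter} now give the bound.
\end{proof}

\subsection{Removing the Weights}

Let $S$ be the union of the sites.

\begin{lemma}
\label{lem:limit}
From each sheet we can compute a simple set in time $\Ot(1)$, so that the union
of these sets consists exactly of the points of $\Omega$ with more than one
nearest point in~$S$.
\end{lemma}

\begin{proof}
A sheet with pair $\{a,b\}$ is a component of the part of a face, in the diagram
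of its support, that lies between the times of two critical points. Take a
cylindrical decomposition of $(\eps,t,x)$-space adapted to the $O(1)$ sites and
critical points involved. The sheet is the fiber at $\eps_0$ of a union of
cells. This extends it to a family over $0<\eps\le\eps_0$. The decompositions do
not depend on $\eps_0$, so (S3) applies: for every such $\eps$, the closures of
the fibers with pair $\{a,b\}$ cover exactly the points of $W$ where $a$ and $b$
both win.

Take the limit of each family as $\eps\to0$, and keep the points whose nearest
points on $a$ and on $b$ are different. Both of these are nearest points in $S$,
so every point kept is of the required kind.

Conversely, let $x\in\Omega$ have nearest points $y\ne y'$. Divide the sites
nearest to $x$ into the class $N$ of those containing $y$ and the class $N'$ of
the others. Let $V$ be a small ball around $x$. For small $\eps$ we have
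$V\subseteq W$, and all winners in $V$ belong to $N\cup N'$. At a fixed point of
$V$ between $x$ and $y$ they belong to $N$, and at one between $x$ and $y'$ they
belong to $N'$. Since $V$ is connected, one of its points has winners $a\in N$
and $b\in N'$. Letting $V$ shrink, we see that $x$ lies in the limit of a family
with such a pair. It is kept, because $y\in a$ and $y\notin b$.
\end{proof}

These simple patches, each labeled by two sites, are the output of our
algorithms. The sweep also records which sheets meet at each endpoint and event.
This gives the incidences among the patches, with degeneracies resolved by the
perturbation.

\section{Lines}

Consider $n$ pairwise disjoint lines, each given by two points with $L$-bit
integer coordinates. Let $k$ be the number of nonempty sets of at most four
lines that are simultaneously nearest to some point. Note that $k\ge n$. The
sample points of a cylindrical decomposition are simple. Hence a ball of radius
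$M=2^{O(L)}$ around the origin meets every line, contains every Voronoi vertex,
and meets every Voronoi edge and face. We represent the unbounded features by
clipping them to this ball.

\begin{theorem}
\label{thm:lines}
The Euclidean Voronoi diagram of $n$ disjoint lines in $\R^3$ can be constructed
deterministically in time $\Ot(k)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the interior of a tetrahedron with $O(L)$-bit coordinates that
contains the ball of radius $4M$. Clip each line to a segment whose relative
interior contains the projection of $\overline\Omega$ onto the line. The sites
are these segments and the fourteen proper faces of the tetrahedron, with $e$ and
the weights given by Lemma~\ref{lem:generic}.

By (S3), the sets of winners are the same for all $\eps\le\eps_0$. By
compactness, the lines in any one such set are simultaneously nearest, among the
lines, to a limit point. Hence $K\le2^{14}(k+1)$.

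The bodies of the segments are disjoint, so a seed with $F=0$ involves at most
one line. There are $O(n)$ candidates that involve a line, and each needs to be
tested only against the tetrahedron. The $O(1)$ other candidates are tested
against all sites.

At a seed with $F>0$, some winner $a$ has $u_a=-e$. The nearest point on a winner
lies in its relative interior. For the segments this holds by construction, and
for the tetrahedron it holds because smaller faces have larger weights. So, by
(G4), $a$ is a vertex of the tetrahedron. The seed is the first point of the
downward ray from $a$ at which another site ties with $a$. We find it by a scan
of the sites.

Now apply Theorem~\ref{thm:sweep} and Lemma~\ref{lem:limit}. In the ball of
radius $M$, the lines are nearer than the boundary of the tetrahedron.
\end{proof}

\section{General Polyhedra}

\subsection{Definition}

A \emph{polyhedral domain} is a bounded open set $\Omega$ whose boundary is the
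union of a simplicial complex of dimension at most two. The complex has $n$
simplices and $L$-bit integer coordinates, and each triangle is marked with the
sides on which $\Omega$ lies. Examples are the interior of any triangulated
polyhedron, and a box from which disjoint points, segments, and triangles have
been removed.

A simplex $\sigma$ is \emph{active} at $x\in\Omega$ if the orthogonal projection
of $x$ onto its affine hull lies in $\sigma$ and is a point of $\partial\Omega$
nearest to $x$. The points at which $\sigma$ is active form its usual closed
Voronoi cell in $\Omega$. Let $k$ be the number of nonempty sets of at most four
simplices that are active at a common point.

Each such set is active at a point of the medial axis. To see this, move $x$
directly away from its nearest point until a second nearest point appears. Thus,
if $O(1)$ simplices are active at each point, $k$ is at most a constant times the
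number of vertices, edges, and faces of the medial axis, subdivided by active
simplices.

A \emph{stalactite} is a vertex that is the highest point of a ball whose
interior lies in $\Omega$. Let $h$ be the number of stalactites.

We take all the simplices as sites. We apply Lemma~\ref{lem:generic} with $e$ so
close to vertical that every descending edge still descends. Then every
stalactite for $e$ is also a stalactite for the original vertical direction. A
proper face of a simplex has a much larger weight than the simplex. In
particular, the nearest point on a winner lies in its relative interior.

\subsection{Complexity Bounds}

We use Hoffman's bound~\cite{Hoffman}: if finitely many convex polytopes have a
nonempty intersection $\kappa$, then there is a $c>0$ such that the largest
distance from any point $x$ to one of them is at least $c\dist(x,\kappa)$.
Asymptotic notation in the next proof refers to $\eps\to0$.

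\begin{lemma}
\label{lem:size}
We have $K=O(n+k)$. At a point with $F=0$, the winners form a chain under
inclusion.
\end{lemma}

\begin{proof}
There are $O(n)$ chains. Let $A$ be a set of winners that is not a chain. By
(S3), it is the set of winners at some point $x_\eps$ for every small $\eps$. If
it ever occurs with $F=0$, we can take $F(x_\eps)=0$ throughout.

Repeatedly remove from $A$ a member that is a face of all the remaining members,
and let $A'$ be what is left. The intersection $\kappa$ of $A'$ is empty or is a
proper face of each member. For $\sigma\in A'$ we have
$\dist(x_\eps,\sigma)=F(x_\eps)+w_\sigma$. If $\kappa$ is empty, the largest of
these distances is bounded away from zero. Otherwise it is at least
$c\dist(x_\eps,\kappa)\ge cw_\kappa$, while $w_\sigma=o(w_\kappa)$. In both
cases $F(x_\eps)>0$, which proves the second claim, and
$w_\sigma=o(F(x_\eps))$ for $\sigma\in A'$.

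We show that $A'$ is counted by $k$, passing to subsequences as needed. If
$F(x_\eps)$ does not tend to zero, then $A'$ is active at a limit point of
$x_\eps$. Otherwise, magnify space around $x_\eps$ by the factor $1/F(x_\eps)$.
The magnified distance to every simplex is at least one, and for the members of
$A'$ it tends to one.

By Hoffman's bound, the simplices that stay at bounded magnified distance have a
smallest member $\tau$. They are exactly the simplices containing $\tau$, and
they converge to their tangent cones along $\tau$. Let $y_\eps$ be the point of
$\tau$ nearest to $x_\eps$, and let $v=\lim(x_\eps-y_\eps)/F(x_\eps)$. The point
$v$ is at distance at least one from each of these cones. For each member of
$A'$, its orthogonal projection lies in the cone and is at distance exactly one.
Near a point $y$ in the relative interior of $\tau$, the complex and $\Omega$
coincide with their tangent cones. So $A'$ is active at $y+sv\in\Omega$ for small
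$s>0$.

Finally, $A$ consists of $A'$ and some faces of one of its members, so each $A'$
accounts for $O(1)$ sets $A$.
\end{proof}

\subsection{Algorithms}

\begin{lemma}
\label{lem:seeds}
For each stalactite $v$ in direction $e$, let $x_v$ be the center of the largest
ball in $\overline\Omega$ that has highest point $v$ and interior in $\Omega$.
Given the simplices active at each $x_v$, all seeds can be found in time
$\Ot(n+k)$.
\end{lemma}

\begin{proof}
By (S3) it suffices to argue for all sufficiently small $\eps$.

A seed with $F=0$ is critical for a chain, so there are $O(1)$ candidates $x$
for each largest member $\sigma$ of the chain. Suppose that $x$ also lies in the
body of a simplex $\tau$ that is incomparable with $\sigma$. By Hoffman's bound,
$x$ then lies strictly inside the body of their common face. So it suffices to
test $x$ against the faces of $\sigma$ and the simplices containing $\sigma$. A
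surviving candidate is much closer to $\sigma$ than to any simplex not containing
$\sigma$. Whether it lies in $\Omega$ is therefore decided by a
point-in-polyhedron test on the triangles containing $\sigma$. If there are no
such triangles, it does lie in $\Omega$. These tests take time $\Ot(n)$ in total.

At a seed with $F>0$, a winner with $u_a=-e$ must be a vertex $v$, by (G4). The
seed is the first point of the downward ray from $v$ at which another site ties
with $v$. Such a seed exists exactly when the ray enters $\Omega$ and $v$ is the
only winner at the lowest point of its body. We test this on the simplices
containing $v$.

If an edge descends from $v$, the tie occurs within distance $O(\eps)$ of $v$.
The other winner then contains $v$, and a scan of those simplices finds it.

Otherwise $v$ is a stalactite, and no other simplex containing $v$ ever ties with
it on the ray. For a simplex $\sigma$ not containing $v$, the function
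$s\mapsto\dist(v-se,\sigma)-s$ is nonincreasing, and its derivative at a zero is
negative. So the seed tends to $x_v$ as $\eps\to0$, and its other winner is
active at $x_v$. We scan the simplices active there. Each of them other than $v$
forms with $v$ a pair counted by $k$, so these scans take time $\Ot(k)$ in total.
\end{proof}

To find the points $x_v$ we use a result of Agarwal
{\it et al.}~\cite[Appendix~A]{AAEKS}. Suppose that a relation between objects
and queries is given by a constant number of polynomial inequalities of constant
degree, each involving at most four parameters of the object and four of the
query. Then for $n\le s\le n^4$ and any $\delta>0$, a set of $n$ objects can be
preprocessed in expected time $O(sn^\delta)$ so that an object related to a query
is found in time $O(n^{1+\delta}/s^{1/4})$. All related objects can be reported
in additional time proportional to their number.

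\begin{theorem}
\label{thm:poly}
For any $\delta>0$, the medial axis of a polyhedral domain can be constructed in
expected time
\[
\Ot\bigl(k+n^{1+\delta}+(nh)^{4/5+\delta}\bigr).
\]
It can also be constructed deterministically in time $\Ot(k+n+nh)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sweep} and Lemmas~\ref{lem:limit}, \ref{lem:size},
and~\ref{lem:seeds}, it suffices to find each $x_v$ and the simplices active
there. Scanning all simplices for each stalactite gives the deterministic bound.

For the other bound, relate a simplex $\sigma$ to a query $(x,\rho)$ if the
projection of $x$ onto its affine hull lies in $\sigma$, at distance less than
$\rho$ from $x$. Each inequality in this condition involves one point, line, or
plane determined by $\sigma$, and hence at most four parameters. An open ball
meets $\partial\Omega$ exactly when some simplex is related to it.

For a stalactite $v$, perform a binary search on $\rho$ with the queries
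$(v-\rho e,\rho)$. The radii at which this ball first touches the individual
simplices are simple numbers. After $O(L)$ steps the search interval therefore
contains only one such value. A simplex found at its upper end then determines
$x_v$ exactly. One reporting query, with a weak inequality for the distance,
lists the simplices active at $x_v$. Taking $s=\max\{n,(nh)^{4/5}\}$ gives the
stated time.
\end{proof}

Range searching is not needed under a common assumption on realistic
inputs~\cite{BKSV}. The boundary has \emph{density} $\lambda$ if, for every $r$,
each ball of radius $r$ meets at most $\lambda$ simplices of diameter at
least~$r$.

\begin{theorem}
\label{thm:density}
The medial axis of a polyhedral domain whose boundary has density $\lambda\ge1$
can be constructed in expected time $\Ot(k+\lambda n)$.
\end{theorem}

\begin{proof}
Choose the prescribed direction in Lemma~\ref{lem:generic} at random, with
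stereographic coordinates on a grid of step at most $n^{-2}$ in the unit square.

For a vertex $v$ and a radius $r$, let $\omega_v(r)$ be the spherical measure of
the set of directions $e$ for which the open ball with center $v-re$ and radius
$r$ misses $\partial\Omega$. This set is bounded by $O(n)$ curves of constant
degree, so our direction lies in it with probability $O(\omega_v(r)+1/n)$. The
segments from $v$ to these centers fill a cone of volume $\omega_v(r)r^3/3$, in
which $v$ is a nearest boundary point. Cones of different vertices have disjoint
interiors. Hence the sum of $\omega_v(r)$, over the vertices within distance
$O(r)$ of any fixed point, is $O(1)$.

For each stalactite $v$, let $r$ run through the powers of two, starting from a
value $2^{-O(L)}$ for which the ball is empty. Whenever the ball of radius $r$
is empty, examine all simplices within distance $4r$ of $v$. This either shows
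that the ball of radius $2r$ is empty, or gives $x_v$ and the simplices active
there.

To find these simplices, store those of diameter less than $r$ in a grid of cell
size $r$. By the preceding paragraph, each of them is examined $O(1)$ times in
expectation for each $r$. For each power of two $s\ge r$, store the simplices of
diameter in $[s,2s)$ in a grid of cell size $s$. The vertex $v$ consults $O(1)$
cells of this grid, each holding $O(\lambda)$ simplices. There are $O(L)$ values
of $r$ and of $s$, so the expected time is $\Ot(\lambda n)$. The rest is as in
Theorem~\ref{thm:poly}.
\end{proof}

\end{document}
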